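\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.3cm]{geometry}
\usepackage{amsfonts,amssymb,mathrsfs,enumerate,times,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\Ascr{\mathscr{A}}
\newcommand\Bscr{\mathscr{B}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Dscr{\mathscr{D}}
\newcommand\Escr{\mathscr{E}}
\newcommand\Hscr{\mathscr{H}}
\newcommand\Lscr{\mathscr{L}}
\newcommand\Nscr{\mathscr{N}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Uscr{\mathscr{U}}
\newcommand\Lhor{\Lscr_{\mathrm{hor}}}
\newcommand\C{\mathbb{C}}
\newcommand\CP{\mathbb{CP}}
\newcommand\R{\mathbb{R}}
\renewcommand\P{\mathbb{P}}
\newcommand\hra{\hookrightarrow}
\newcommand\wt{\widetilde}
\DeclareMathOperator\supp{supp}

\begin{document}

\begin{center}
{\bf\LARGE The Oka principle for Legendrian curves\\[1mm] in projectivised cotangent bundles}
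\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.7cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
Let $X=\P(T^*Z)$ be the projectivised cotangent bundle of a complex manifold $Z$ of dimension $n+1\ge2$. We prove that if $Z$ is an Oka manifold and $M$ is an open Riemann surface, then the space of holomorphic Legendrian curves $M\to X$ is weakly homotopy equivalent to the space of all continuous maps $M\to X$. For arbitrary $Z$ and compact bordered $M$, the inclusion of Legendrian curves into holomorphic curves is $(2n-2)$-connected, and this bound is sharp for every $n$. We also show that every compact family of Legendrian curves from a compact bordered surface has a deformation which is horizontal at all positive times. This removes the nondegeneracy hypothesis from the parametric general position theorem of Forstneri\v c and L\'arusson.

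\vspace*{0.2cm}
\noindent{\bf Keywords}\hspace*{0.1cm} Legendrian curve, projectivised cotangent bundle, Oka manifold, Runge approximation, h-principle

\vspace*{0.1cm}
\noindent{\bf MSC (2020)}\hspace*{0.1cm} 53D10; 32Q56, 32E30, 32H02

\vspace*{0.1cm}
\noindent{\bf }\hspace*{0.1cm} }
\end{quote}

\section{Introduction}\label{sec:intro}

A {\em contact structure} on a complex manifold $X$ of dimension $2n+1\ge3$ is a hyperplane subbundle $\xi\subset TX$ which is locally the kernel of a holomorphic $1$-form $\alpha$ with $d\alpha$ nondegenerate on $\xi$. By Darboux's theorem, $X$ is covered by charts with coordinates $(u,v,w)\in\C^n\times\C^n\times\C$ in which
\begin{equation}\label{eq:darboux}
 \xi=\ker(dw+u\cdot dv).
\end{equation}
A holomorphic map from a Riemann surface to $X$ which is tangent to $\xi$ will be called a {\em Legendrian curve}, whatever the value of $n$. It may be branched or constant.

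Except in Sect.~\ref{sec:mergelyan}, $X$ is the projectivised cotangent bundle $\pi\colon\P(T^*Z)\to Z$ of a complex manifold $Z$ of dimension $n+1\ge2$. Its contact hyperplane at a point $[\zeta]$ is the kernel of $\zeta\circ d\pi$. Thus a curve $f=(g,[h])$, written in coordinates on $Z$ and the associated homogeneous fibre coordinates, is Legendrian precisely when
\begin{equation}\label{eq:legendrian}
 h\cdot dg=0 .
\end{equation}
The curve is {\em vertical} if $g=\pi\circ f$ is constant, and {\em horizontal} otherwise. For a Riemann surface $M$ we consider the spaces
\begin{equation}\label{eq:chain}
 \Lhor(M,X)\hra\Lscr(M,X)\hra\Oscr(M,X)\hra\Cscr(M,X)
\end{equation}
of horizontal Legendrian, Legendrian, holomorphic, and continuous maps. For open $M$ they carry the compact-open topology. If $M$ is a compact bordered surface in an open surface $\wt M$, the first three consist of germs along $M$, with the colimit topology. A continuous map from a cube into one of these is then given by a continuous family on a single neighbourhood of $M$ \cite[Proposition 23]{FL22}.

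The study of these spaces was begun by Forstneri\v c and L\'arusson \cite{FL22}. For compact bordered $M$, they showed that a family of Legendrian curves over a compact locally contractible subset of a Euclidean space can be deformed to a horizontal family, provided that no vertical member lies in a hyperplane of its fibre \cite[Theorem 19]{FL22}. They left open whether this proviso is needed. They also proved that the middle map in \eqref{eq:chain} is surjective on path components, and obtained a $1$-parametric h-principle for curves with immersed projection when $\dim Z\ge3$ \cite[Theorems 24 and 26]{FL22}. For an Oka base they proved approximation theorems without parameters \cite[Corollaries 14 and 16]{FL22}.

In $\C^{2n+1}$ with the structure \eqref{eq:darboux}, Runge approximation is due to Alarc\'on, Forstneri\v c, and L\'opez \cite{AFLo17}, and the parametric h-principle for Legendrian immersions to Forstneri\v c and L\'arusson \cite{FL18}. Alarc\'on, Forstneri\v c, and L\'arusson \cite{AFL21} established Runge approximation and path connectedness in $\CP^3$. Forstneri\v c \cite{F22} proved a Mergelyan theorem, without parameters, for immersed Legendrian curves in any contact manifold. We know of no subsequent improvement of the parametric results of \cite{FL22}.

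Our first result is that {\em every compact family of Legendrian curves from a compact bordered surface has a deformation which is horizontal at all positive times} (see Theorem \ref{th:genpos}). Degenerate and constant curves are allowed, and the parameter space may be any compact Hausdorff space.

Our main result is the full parametric h-principle over an Oka base: {\em if $Z$ is an Oka manifold and $M$ is open or compact bordered, then all the maps in \eqref{eq:chain} are weak homotopy equivalences} (see Corollary \ref{cor:whe}). It follows from a parametric Oka principle with approximation (Theorem \ref{th:oka}), which also allows us to join any vertical curve from an open surface to horizontal ones, as asked in \cite[Problem 15]{FL22}.

The full h-principle is false for general $Z$, and we determine how much of it remains. {\em For any $Z$ and any compact bordered $M$, the inclusion $\Lscr(M,X)\hra\Oscr(M,X)$ is $(2n-2)$-connected, and for every $n$ there is an example in which it is not $(2n-1)$-connected} (see Theorem \ref{th:range}).

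The main obstacle, identified in \cite[Proposition 4]{FL22}, is that Legendrian liftings behave discontinuously at branch points of the projection. For a single curve one gets around this by interpolation at the branch points, as in \cite{FL22,AFL21}. In a family they move in and out of the set of approximation, and new ones appear. We do not try to avoid the resulting singularities. Instead we show that, given $k$ parameters and $2k+1$ disjoint sectors in a collar of the domain, each curve can be kept nonsingular on at least one sector. One sector is enough to enlarge the domain by a definite amount, by precomposing with the flow of a holomorphic vector field. Finitely many repetitions then cross the collar. This recalls Gromov's use of diffeotopies on open manifolds \cite{G86}.

On compact bordered surfaces we work only with germs, not with maps of finite boundary regularity. We do not treat the h-principle for Legendrian immersions.

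\section{Basic results on families of holomorphic maps}\label{sec:basic}

Riemann surfaces are connected, and distances are measured in complete Riemannian metrics. In this section $M$ is an open Riemann surface. We fix a nowhere vanishing holomorphic $1$-form $\theta$ on it and write $F'=dF/\theta$. A {\em domain} is a compact, smoothly bounded, possibly disconnected subsurface. A compact set is {\em Runge} if its complement has no relatively compact component. An {\em admissible set} is a connected set $S=K\cup E$, where $K$ is a nonempty domain and $E$ is a finite union of disjoint smooth arcs which meet $K$ exactly in their end points, transversely to $bK$.

An admissible set deformation retracts onto a finite graph $C$, which we call a {\em spine}. We choose in $C$ a base point $x_0\in\mathring K$ and loops $C_1,\dots,C_l$ which freely generate the fundamental group, such that $C_j$ runs exactly once through an arc $I_j\subset\mathring K$ that the other loops do not meet. Both $S$ and $C$ are Runge in a regular neighbourhood of $S$, so Mergelyan's theorem applies to them there.

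Let $P$ be a compact Hausdorff space and $W\subset M\times P$ be compact. A {\em family near $W$} is a continuous map $F$ from a neighbourhood of $W$ to a complex manifold, which is holomorphic in $x\in M$. We write $F_p=F(\cdot,p)$ and $W_p=\{x:(x,p)\in W\}$. By the Cauchy estimates, $F'$ is again a family.

We need three facts from Oka theory. In them, $R$ is a Stein manifold, $Q\subset P$ are compact sets in a Euclidean space, and holomorphicity refers to the variable in $R$.
\begin{enumerate}[(O1)]
\item Let $Y$ be an Oka manifold and $A\subset R$ be compact and holomorphically convex. A continuous map $R\times P\to Y$ which is holomorphic near $A\times P$ and on $R\times Q$ can be deformed, through such maps, to one which is holomorphic on $R\times P$. The homotopy can be chosen fixed on $R\times Q$ and arbitrarily small on $A\times P$ \cite[Theorem 5.4.4]{F17}.
\item Let $Y\to Y_0$ be a holomorphic fibre bundle with Oka fibre, and let $R\times P\to Y_0$ be continuous and holomorphic. A continuous lifting to $Y$ which is holomorphic on $R\times Q$ is homotopic, through liftings and relative to $R\times Q$, to a holomorphic one \cite{F10}.
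\item Complex homogeneous manifolds are Oka, and so is the total space of a holomorphic fibre bundle with Oka base and fibre \cite[Sect.~5.6]{F17}.
\end{enumerate}

Our families are merely continuous in the parameter, so we replace the transversality theorem by a selection lemma of a known type (cf.\ Uspenskij \cite{U98}).

\begin{lemma}\label{lem:avoid}
Let $P$ be a finite polyhedron of dimension at most $k$, let $B\subset\R^m$ be nonempty, open, and convex, and let $\Bscr\subset P\times B$ be closed. Assume that each fibre $\Bscr_p$ lies in a countable union of smooth images of manifolds of dimension less than $m-k$. Then there is a continuous map $t\colon P\to B$ whose graph misses $\Bscr$.
\end{lemma}

\begin{proof}
Let $\Omega=(P\times B)\setminus\Bscr$. By Sard's theorem, the open sets $\Omega_p$ are nonempty and $(k-1)$-connected. Starting with $A^{-1}=\varnothing$, we construct compact sets $A^0,\dots,A^k\subset\Omega$.

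Suppose that $A^{j-1}$ is given. For $p\in P$, choose a compact polyhedral neighbourhood $N_p\subset\Omega_p$ of $A^{j-1}_p$. Its $(j-1)$-skeleton is contractible in $\Omega_p$. Hence there is a nonempty compact set $N'_p\subset\Omega_p$ in which every map $S^{j-1}\to N_p$ extends to the $j$-ball. Choose a compact neighbourhood $U_p$ of $p$ with $U_p\times N'_p\subset\Omega$ and $A^{j-1}_q\subset N_p$ for $q\in U_p$. Let $A^j$ be the union of finitely many sets $U_p\times N_p'$ such that the interiors of the $U_p$ cover $P$.

Triangulate $P$ so that every simplex lies in a member of each of these $k+1$ covers. By induction over the skeleta we can define $t$ so that $\sigma\times t(\sigma)\subset A^j$ for every $j$-simplex $\sigma$.
\end{proof}

\begin{lemma}\label{lem:fields}
Let $Y$ be a complex manifold and $\Xi\subset TY$ be a holomorphic subbundle. Let $F\colon W\to Y$ be either the restriction of a family near $W$, or a continuous map on $W=S\times P$, with $S$ admissible, which is holomorphic on $\mathring S$. Near the graph of $F$ in $M\times P\times Y$ there are vectors $V_i(x,p,y)\in\Xi_y$ and linear forms $\sigma_i(x,p,y)$ on $\Xi_y$, $i=1,\dots,N$, continuous in all variables and holomorphic in $(x,y)$, such that
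\[
 e=\sum_{i=1}^N\sigma_i(e)V_i\qquad\text{for all } e\in\Xi_y .
\]
\end{lemma}

\begin{proof}
By Poletsky's theorem \cite[Theorem 3.1]{P13}, the graph of a map from a compact subset of $M$ to $Y$ which is locally a uniform limit of holomorphic maps has a Stein neighbourhood in $M\times Y$. This applies to each $F_p|_{W_p}$, by Mergelyan's theorem in the second case. On such a neighbourhood the pullback of $\Xi$ is a direct summand of a trivial bundle. This gives $V_i,\sigma_i$ which serve for all nearby parameters. Take finitely many such systems, multiplied by cut-off functions $\chi_\nu(p)$ with $\sum\chi_\nu^2=1$.
\end{proof}

Let $F$ be a family near $W$ and take $\Xi=TY$. The time-one flow of $\sum w_iV_i(x,p,\cdot)$ starting at $F(x,p)$ defines a map $\Gamma(x,p,w)$ for $(x,p)$ near $W$ and $w$ in a small ball in $\C^N$. It is continuous, holomorphic in $(x,w)$, submersive in $w$, and equal to $F$ at $w=0$. We call it a {\em spray over $F$}.

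\begin{lemma}\label{lem:division}
Let $O\subset M$ be a domain and let $\lambda,s$ be families of functions near $O\times\{p_0\}$, where $\lambda_{p_0}$ has no zeros on $bO$. Let $u\in\Oscr(M)$ be such that $(u-s_{p_0})/\lambda_{p_0}^2$ is holomorphic on $O$. Then $u$ extends to a family $u_p\in\Oscr(M)$, for $p$ near $p_0$, such that $(u_p-s_p)/\lambda_p^2$ is a family near $O\times\{p_0\}$.
\end{lemma}

\begin{proof}
Choose disjoint coordinate discs $\Delta_i\subset\mathring O$ about the zeros of $\lambda_{p_0}$, and let $d_i$ be the order of $\lambda_{p_0}^2$ at the $i$-th zero. For $p$ near $p_0$, the function $\lambda_p^2$ has $d_i$ zeros in $\Delta_i$ and no others near $O$. A holomorphic function $\phi$ is then divisible by $\lambda_p^2$ if and only if
\[
 \int_{b\Delta_i}z^j\phi\,\lambda_p^{-2}\,dz=0\qquad\text{for all $i$ and }0\le j<d_i .
\]
These functionals depend continuously on $p$. At $p_0$, and hence nearby, they form a basis of the dual of a suitable finite dimensional subspace $H\subset\Oscr(M)$. Solve the resulting linear equations for $u_p-u\in H$. The quotient is continuous by Cauchy's formula.
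\end{proof}

\section{A parametric general position theorem for Legendrian curves}\label{sec:genpos}

In this section $M\subset\wt M$ is a compact bordered Riemann surface and $Z$ is arbitrary. A {\em deformation} of a Legendrian family $f$ near $M\times P$ is a Legendrian family $f^t_p$ near $M\times P\times[0,1]$ with $f^0_p=f_p$.

\begin{theorem}\label{th:genpos}
Let $P$ be a compact Hausdorff space. Every family $f$ of Legendrian curves in $X=\P(T^*Z)$, defined near $M\times P$, has a deformation such that $f^t_p$ is horizontal for all $p\in P$ and all $t>0$. The deformation can be chosen arbitrarily small, and fixed on any closed set $Q\subset P$ over which $f$ is horizontal.
\end{theorem}

\begin{corollary}\label{cor:genpos}
The inclusion $\Lhor(M,X)\hra\Lscr(M,X)$ is a weak homotopy equivalence.
\end{corollary}

We first move off the constant curves, where the period conditions are singular.

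\begin{lemma}\label{lem:constant}
If all the sets $f_p(M)$ lie in one Darboux chart \eqref{eq:darboux}, then $f$ has a deformation such that $f^t_p$ is nonconstant for all $p$ and all $t>0$.
\end{lemma}

\begin{proof}
Attach a thin collar to $M$ to get a domain $D$ which all $f_p=(u_p,v_p,w_p)$ map into the chart, and choose a spine of $D$ based at $x_0\in\mathring M$. Let $\Hscr$ be the Hilbert space of square integrable holomorphic maps $\mathring D\to\C^n$ vanishing at $x_0$. The period map
\[
 \beta\colon\Hscr\times\Hscr\to\C^l,\qquad \beta(u,v)=\Bigl(\int_{C_j}u\cdot dv\Bigr)_{j=1}^l,
\]
is continuous, bilinear, and antisymmetric. If $v\ne0$, then $dv$ does not vanish identically on any $I_j$, so $\beta(\cdot,v)$ is surjective by Mergelyan's theorem. Therefore
\[
 \Nscr=\{(u,v)\ne(0,0):\beta(u,v)=0\}
\]
is a Hilbert manifold.

The open subsets $\{v\ne0\}$ and $\{u\ne0\}$ of $\Nscr$ are Hilbert space bundles over the contractible space $\Hscr\setminus\{0\}$. Their intersection is the complement of the zero section in a bundle of infinite rank. All three sets are weakly contractible, and hence so is their union $\Nscr$. A weakly contractible metrisable Hilbert manifold is contractible \cite{Pa66}. Consequently the set $\Sigma$ of unit vectors in $\Nscr$, being a retract of $\Nscr$, has a contraction $c\colon\Sigma\times[0,1]\to\Sigma$ with $c(\omega,0)=\omega$ and $c(\omega,1)=\omega_0$. Put
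\[
 \Psi_t(r\omega)=(r+t)\,c\bigl(\omega,\min\{1,t/r\}\bigr)\quad(r>0,\ \omega\in\Sigma),\qquad \Psi_t(0)=t\omega_0 .
\]
This is a continuous homotopy of $\Nscr\cup\{0\}$ which starts at the identity and takes values in $\Nscr$ for $t>0$.

Apply $\Psi_t$ to $(u_p-u_p(x_0),v_p-v_p(x_0))$ and add the constants back, obtaining $(u_p^t,v_p^t)$. The form $u_p^t\cdot dv_p^t$ is exact, so we may set $w^t_p=w_p(x_0)-\int_{x_0}u^t_p\cdot dv^t_p$. For small $t$ these curves stay in the chart near $M$. Finally, rescale $t$.
\end{proof}

Next we use the classical formula for the envelope of a family of lines, which involves no periods.

\begin{lemma}\label{lem:envelope}
Every vertical curve has a neighbourhood $\Uscr$ in $\Cscr(M,X)$ with the following property. Any Legendrian family $f$ with $f_p|_M\in\Uscr$ for all $p$ has a deformation such that $f^t_p$ is horizontal whenever $t>0$ and $f_p$ is nonconstant.
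\end{lemma}

\begin{proof}
Choose coordinates on $Z$ about the projection of the given curve. Line bundles on open Riemann surfaces are trivial, so its fibre component is $[h^*]$ for a holomorphic map $h^*$ into $\C^{n+1}\setminus\{0\}$. There is a holomorphic map $\ell$ with $h^*\cdot\ell=1$ near $M$. For small $\Uscr$ we can write $f_p=(g_p,[h_p])$, with $h_p\cdot\ell=1$, on a connected open neighbourhood $U$ of $M$. We now omit $p$ from the notation.

For $0\le i<j\le n$, choose distinct points $x_{ij}\in U\setminus M$ and functions $\tau_{ij}\in\Oscr(\wt M\setminus\{x_{ij}\})$ with an essential singularity at $x_{ij}$. With $e_0,\dots,e_n$ the standard basis, put
\begin{gather*}
 \Delta_{ij}=h_ih_j'-h_jh_i',\qquad a_{ij}=\Delta_{ij}\tau_{ij},\qquad b_{ij}=2\Delta_{ij}'\tau_{ij}+\Delta_{ij}\tau_{ij}',\\
 u=\sum_{i<j}\bigl((a_{ij}h_j'-b_{ij}h_j)e_i+(b_{ij}h_i-a_{ij}h_i')e_j\bigr).
\end{gather*}
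Then
\[
 h\cdot u=\sum_{i<j}\Delta_{ij}^2\tau_{ij},\qquad h'\cdot u=\sum_{i<j}\Delta_{ij}b_{ij}=(h\cdot u)',
\]
so $h\cdot u'=0$. By \eqref{eq:legendrian}, $f^t=(g+\epsilon tu,[h])$ is a deformation of $f$ near $M$ if $\epsilon>0$ is small.

Suppose that $t>0$ and $g+\epsilon tu$ equals a constant $c$ near $M$. The same then holds on $U\setminus\{x_{ij}:i<j\}$, so $\epsilon t\sum\Delta_{ij}^2\tau_{ij}=h\cdot(c-g)$ extends holomorphically to $U$. In view of the essential singularities, every $\Delta_{ij}$ vanishes identically. Thus $[h]$ is constant, $u=0$, and $g=c$, which means that $f$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:genpos}]
Every vertical curve has an open neighbourhood $\Uscr$ such that the first assertion holds for all families in $\Uscr$. For a nonconstant curve this is Lemma \ref{lem:envelope}. For a constant curve, first apply Lemma \ref{lem:constant}. Then apply Lemma \ref{lem:envelope} with parameter space $P\times[0,1]$, and set the two times equal.

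The set $P_0=\{p:f_p\text{ is vertical}\}$ is compact. Choose such neighbourhoods $\Uscr_1,\dots,\Uscr_r$ and continuous functions $\chi_j\colon P\to[0,1]$ with $\sum\chi_j>0$ on $P_0$ and $f_p|_M\in\Uscr_j$ for $p\in\supp\chi_j$. We start with the constant deformation and modify it $r$ times. At step $j$, rescale time so that $f^t_p|_M\in\Uscr_j$ for $p\in\supp\chi_j$. Deform this family over $\supp\chi_j\times[0,1]$ to a family $f_p^{t,s}$ which is horizontal for $s>0$, and replace $f^t_p$ by $f_p^{t,\,t\chi_j(p)}$. At each step a curve is either unchanged or made horizontal. Hence in the end $f^t_p$ is horizontal for all $p$ and all $t>0$.

For the last assertion, replace $t$ by $t\chi(p)$, where $\chi\ge0$ is small, vanishes on $Q$, and is positive on $P_0$.
\end{proof}

\section{A parametric Runge theorem for Legendrian curves}\label{sec:runge}

Let $K\subset\mathring L$ be connected domains in an open Riemann surface $M$ such that $L$ is obtained from $K$ by attaching a collar to each boundary component. Let $P=[0,1]^k$, let $Q\subset P$ be closed, and put
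\[
 W=(K\times P)\cup(L\times Q).
\]

\begin{theorem}\label{th:runge}
Let $Z$ be an Oka manifold and let $f$ be a family of horizontal Legendrian curves in $X=\P(T^*Z)$, defined near $W$. There is a family of horizontal Legendrian curves near $L\times P$ which equals $f$ near $L\times Q$ and is as close to $f$ as desired on $K\times P$.
\end{theorem}

The Oka property enters only through the following weaker statement.

\begin{lemma}\label{lem:sectors}
In the setting of Theorem \ref{th:runge}, let $T_1,\dots,T_{2k+1}\subset L$ be disjoint nonempty compact sets. There is a Legendrian family $\tilde f$ on an open set $\Omega\supset W$, equal to $f$ near $L\times Q$ and as close to $f$ as desired on $W$, such that for every $p\in P$ the set $\Omega_p$ contains at least one of the $T_i$.
\end{lemma}

\begin{proof}
Replace $M$ by $L$ with open collars attached. A {\em thickening} of $W$ is a set
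\[
 W^+=(K^+\times P)\cup(L^+\times Q^+),
\]
where $K^+,L^+$ are obtained from $K,L$ by attaching thin collars and $Q^+$ is a compact neighbourhood of $Q$. Thickenings form a neighbourhood basis of $W$. Retracting the collars by an amount depending on $p$ gives a continuous map $M\times P\to W^+$ which is the identity near $W$. So a continuous map near $W$ extends to $M\times P$ after shrinking its domain.

\smallskip
{\em Step 1: Lifting to the coframe bundle.}
Let $Y\to Z$ be the bundle of bases $(\zeta_0,\dots,\zeta_n)$ of $T^*Z$. It is an Oka manifold by (O3). Let $\alpha_j$ be the tautological $1$-form on $Y$ defined by $\zeta_j$; these forms are pointwise linearly independent. For a family $F$ in $Y$, write $a_j(F)=\alpha_j(F')$. The formula
\begin{equation}\label{eq:lift}
 [\,a_1(F)\,\zeta_0(F)-a_0(F)\,\zeta_1(F)\,]
\end{equation}
defines a Legendrian family in $X$ wherever $(a_0(F),a_1(F))\ne(0,0)$.

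The map $[\zeta_0]\colon Y\to X$ is a principal bundle with connected structure group, and $M\times P$ is homotopy equivalent to a graph. Hence $f$ has a continuous lifting to $Y$ near $W$. Apply (O2) on a neighbourhood of $L$ for parameters near $Q$, and cut off the homotopy in $p$. Then apply (O2) on a neighbourhood of $K$, relative to a smaller neighbourhood of $Q$. This gives a lifting $F_0$ which is a family near $W$.

We have $a_0(F_0)=0$. Since $f_p$ is horizontal, some $a_j(F_0)$ with $j\ge1$ is not identically zero on $K\times\{p\}$. Fix a subspace $H_0\subset\Oscr(M)$ of dimension $k+1$. For each $p$, the set of $(h_2,\dots,h_n)\in H_0^{n-1}$ such that $a_1(F_0)+\sum h_ja_j(F_0)$ vanishes on $K\times\{p\}$ is empty or affine of complex codimension at least $k+1$. By Lemma \ref{lem:avoid} we can replace $\zeta_1$ by $\zeta_1+\sum h_j(p)\zeta_j$ so that
\[
 \lambda:=a_1(F_0)\quad\text{satisfies}\quad\lambda_p\not\equiv0\ \text{ on $K$ for every }p\in P.
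\]

We record an observation for use in Steps 3 and 5. Let $G(x,p,w)\in Y$ be continuous, and holomorphic in $(x,w)$. Let $s,e$ be families in $\C^N$ near a compact set $A$ on a neighbourhood of which $\lambda$ is defined. Put $F=G(x,p,s)$ and $\wt F=G(x,p,s+\lambda^2e)$. Then
\begin{equation}\label{eq:divisible}
 \frac{a_j(\wt F)-a_j(F)}{\lambda}\ \text{ is a family near $A$, small on $A$ if $|e|+|e'|$ is small on $A$.}
\end{equation}
Indeed, $a_j(F)$ has the form $b(x,p,s)+c(x,p,s)\cdot s'$, and $(\lambda^2e)'=\lambda(2\lambda'e+\lambda e')$.

\smallskip
{\em Step 2: Linearisation.}
In the manner of Gromov \cite{G89}, we reduce approximation of $F_0$ to approximation of functions. Take a spray $\Gamma$ over $F_0$, defined near $W^+\times\overline B$ for a thickening $W^+$ and a ball $B\subset\C^N$. Extend it continuously to $M\times P\times\C^N$. Apply (O1) on $M\times\C^N$, with $A=L^+\times\overline B$ and parameters in a small compact neighbourhood of $Q^+$. Stop the homotopy at a time which is $1$ on $Q^+$ and $0$ outside that neighbourhood. Then apply (O1) with $A=K^+\times\overline B$, relative to $Q^+$. We obtain a continuous map $G\colon M\times P\times\C^N\to Y$, holomorphic in $(x,w)$ and close to $\Gamma$ on $W^+\times\overline B$.

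With $\sigma=(\sigma_i)$ as in Lemma \ref{lem:fields}, the map $\nu\mapsto\Gamma(x,p,\sigma(\nu))$, for $\nu\in T_{F_0(x,p)}Y$, has the identity as its differential at $0$. By the inverse function theorem there is a unique small $\nu$ with $G(x,p,\sigma(\nu))=F_0(x,p)$. After shrinking $W^+$, we thus have a family $s=\sigma(\nu)$ near $W^+$ with
\[
 F_0=G(x,p,s).
\]

\smallskip
{\em Step 3: Approximation with interpolation on the zeros of $\lambda$.}
Fix $p_0\in P$. Attach a thin collar to $W^+_{p_0}$ to get a Runge domain $O$ with no zeros of $\lambda_{p_0}$ on $bO$. Runge's theorem with jet interpolation gives $u\in\Oscr(M)^N$ such that $(u-s_{p_0})/\lambda_{p_0}^2$ is holomorphic and arbitrarily small in $\Cscr^1(O)$. By Lemma \ref{lem:division}, this persists for a family $u_p$ with $p$ near $p_0$, and for such $p$ we have $W^+_p\subset O$.

Patch these families by a partition of unity on $P$, using $s$ itself for $p$ near $Q$. We obtain a family $\tilde s$ near $L^+\times P$ such that $\tilde s=s+\lambda^2e$ near $W^+$, where $e$ is a family with $|e|+|e'|$ small on $W^+$ and $e_p=0$ for $p$ near $Q$. Put $F_1=G(x,p,\tilde s)$. By \eqref{eq:divisible}, $a_0(F_1)/\lambda$ and $a_1(F_1)/\lambda$ are families near $W^+$, close on $W^+$ to $0$ and $1$, respectively.

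\smallskip
{\em Step 4: Cutting off the zero set of $\lambda$.}
The set $\Dscr=W^+\cap\{\lambda=0\}$ is compact and has finite fibres over $P$. Choose a continuous function $\psi\colon M\times P\to[0,1]$ equal to $0$ on $W$ and to $1$ outside the interior of $W^+$. Consider the closed set of pairs $(p,c)\in P\times(0,1)^{2k+1}$ such that
\begin{equation}\label{eq:cut}
 c_i\in\psi\bigl(\Dscr\cap(T_i\times\{p\})\bigr)
\end{equation}
for at least $k+1$ indices $i$. Each of its fibres lies in finitely many affine subspaces of codimension $k+1$. Lemma \ref{lem:avoid} gives continuous functions $c_i(p)$ for which \eqref{eq:cut} holds for at most $k$ indices at each $p$. Choose a continuous function $c\colon M\times P\to(0,1)$ equal to $c_i(p)$ on $T_i\times P$, and set
\[
 \Omega_1=\{\psi<c\},\qquad W_1=\{\psi\le c\},\qquad \Dscr_1=\Dscr\cap W_1 .
\]
Then $W\subset\Omega_1\subset W_1\subset W^+$.

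The set of $p$ for which \eqref{eq:cut} fails with index $i$ is open. Shrink these open sets to closed sets $P_i$ such that every $p$ still lies in at least $k+1$ of them. The compact sets
\[
 \Sigma_i=(T_i\times P_i)\setminus\Omega_1
\]
are then disjoint from $\Dscr_1$ and from $M\times Q$.

\smallskip
{\em Step 5: General position on the sets $\Sigma_i$.}
Let $(x_0,p_0)\in\bigcup_i\Sigma_i$. Choose $u\in\Oscr(M)$ with $u(x_0)\ne0$ which is divisible by $\lambda_{p_0}^2$ at the points of $(\Dscr_1)_{p_0}$. Apply Lemma \ref{lem:division} with $s=0$ and with $O$ a union of small discs about these points. For $p$ near $p_0$, the interior of $O$ contains $(\Dscr_1)_p$. Multiplying by a cut-off function in $p$, we get a family $q$ of functions on $M\times P$ with the following properties: $q(x_0,p_0)\ne0$, $q_p=0$ for $p$ near $Q$, and $q/\lambda^2$ is a family near $W_1$. Choose finitely many such $q_1,\dots,q_r$ without common zeros on $\bigcup_i\Sigma_i$.

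Let $\Gamma_1$ be a spray over $F_1$ near $L^+\times P$, with variable in $\C^{N_1}$. By compactness there is a finite dimensional subspace $H\subset\Oscr(M)^{N_1}$ whose elements realise arbitrary $1$-jets at any points $x_i\in T_i$, $i=1,\dots,2k+1$. For $t=(h_1,\dots,h_r)$ in a small ball in $H^r$, put
\[
 F^t(x,p)=\Gamma_1\Bigl(x,p,\sum_jq_j(x,p)h_j(x)\Bigr).
\]
Let $\Bscr$ be the closed set of pairs $(p,t)$ such that $a_0(F^t)$ and $a_1(F^t)$ have a common zero in $(\Sigma_i)_p$ for at least $k+1$ indices $i$.

Fix $p$, a set $I$ of $k+1$ indices, and points $x_i\in(\Sigma_i)_p$ for $i\in I$. Varying the $h_j$ by functions which vanish at these points, we can vary the vectors $(F^t_p)'(x_i)$ freely and independently. Hence
\[
 t\longmapsto\bigl(a_0(F^t)(x_i,p),\,a_1(F^t)(x_i,p)\bigr)_{i\in I}\in\C^{2(k+1)}
\]
is a submersion. The points $x_i$ account for only $k+1$ complex dimensions, so $\Bscr_p$ lies in a countable union of images of complex manifolds of dimension $\dim H^r-(k+1)$. Lemma \ref{lem:avoid} gives a small continuous map $t(p)$ avoiding $\Bscr$. Put $F(x,p)=F^{t(p)}(x,p)$.

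By \eqref{eq:divisible}, $a_0(F)/\lambda$ and $a_1(F)/\lambda$ are families near $W_1$, still close to $0$ and $1$ on $W_1$. Dividing \eqref{eq:lift} by $\lambda$ on $\Omega_1$, we see that it defines a Legendrian family $\tilde f$ on
\[
 \Omega=\Omega_1\cup\{(a_0(F),a_1(F))\ne(0,0)\}.
\]
This family is close to $f$ on $W$ and equal to $f$ near $L\times Q$. Every $p$ lies in at least $k+1$ of the sets $P_i$. For one of these $i$ there is no common zero in $(\Sigma_i)_p$, and then $T_i\subset\Omega_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:runge}]
Attach a thin collar to $L$, obtaining a domain $L'$ such that $f$ is defined near $L'\times Q$. Each component of $\mathring L'\setminus K$ is conformally an annulus $\{1<|z|<R\}$, with $|z|\to1$ at $bK$. Put $\rho=\log|z|/\log R$ on each annulus and $\rho=0$ on $K$. Write $K_t=\{\rho\le t\}$. Choose $0<3a<b<b'<1$ such that $f$ is defined near $K_{3a}\times P$ and $L\subset K_b$.

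Take disjoint closed arcs $J_1,\dots,J_{2k+1}$ in the circle, and nonempty open arcs $J_i'$ whose closures lie in the interior of $J_i$. Taking the union over all the annuli, define
\[
 T_i=\{a\le\rho\le b',\ \arg z\in J_i\},\qquad R_i=\{2a\le\rho\le b',\ \arg z\notin J_i'\}.
\]
The disjoint union $K_a\cup R_i$ is Runge in $\mathring L'$, since the sector over $J_i'$ leads from the region $a<\rho<2a$ to the outside. Fix $\eta>0$ smaller than the distance from $K$ to $bK_a$. Apply Runge's theorem to the vector field which is $0$ near $K_a$ and $-2(\log R)\,z\partial_z$ near $R_i$. We get a holomorphic vector field $v_i$ on $\mathring L'$ such that $|v_i|<\eta$ on $K_a$, and such that its real-time flow decreases $\rho$ at a rate greater than $1$ on $R_i$. Put $v_0=0$.

Convex combinations $v$ of $v_0,\dots,v_{2k+1}$ are uniformly bounded on $K_{b'}$. We can therefore choose $\tau=(b-3a)/m$, with $m$ a large integer, such that every trajectory of every such $v$, of duration $\tau$ and starting in $K_b$, has the following properties:
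\begin{itemize}
\item it stays in $K_{b'}$;
\item if it starts in $K_{5a/2}$, it stays in $K_{3a}$;
\item otherwise it stays in $\{\rho\ge2a\}$, and if it meets $\{\arg z\in J_i'\}$, it stays in $T_i$.
\end{itemize}
Let $\phi^v$ be the time-$\tau$ map of $v$. If $v$ is a convex combination of the $v_i$ with $i\in I\subset\{1,\dots,2k+1\}$, then
\begin{equation}\label{eq:push}
 \phi^v(K_{t+\tau})\subset K_t\cup\bigcup_{i\in I}T_i\qquad\text{for }3a\le t\le b-\tau .
\end{equation}
Indeed, a trajectory which starts outside $K_{5a/2}$ and does not end in $\bigcup_{i\in I}T_i$ stays in $\bigcap_{i\in I}R_i$, where $v$ decreases $\rho$ at a rate greater than $1$. Note that $\tau$ and $m$ do not depend on the approximations which follow.

Put $t_j=3a+j\tau$. Starting with $f^0=f$, we construct horizontal Legendrian families $f^j$ near $(K_{t_j}\times P)\cup(K_{b'}\times Q)$, equal to $f$ near $K_{b'}\times Q$. Given $f^j$ with $j<m$, apply Lemma \ref{lem:sectors} to the pair $K_{t_j}\subset K_{b'}$. This gives $\tilde f^j$ on an open set $\Omega$, within $\epsilon/m$ of $f^j$ on $K_{t_j}\times P$ and so close that it is horizontal there. The open sets
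\[
 U_0=\{p:K_{b'}\subset\Omega_p\},\qquad U_i=\{p\notin Q:T_i\subset\Omega_p\}\quad(i\ge1)
\]
cover $P$. Let $(\chi_i)$ be a subordinate partition of unity, and let $\phi_{j,p}$ be the time-$\tau$ map of $\sum\chi_i(p)v_i$. It is the identity for $p$ near $Q$. Moreover,
\[
 \phi_{j,p}(K_{t_{j+1}})\subset\Omega_p .
\]
This is clear if $\chi_0(p)>0$, and follows from \eqref{eq:push} otherwise. We can thus complete the induction step by setting $f^{j+1}_p=\tilde f^j_p\circ\phi_{j,p}$.

The family $f^m$ is defined near $K_b\times P\supset L\times P$. Let $x\in K$. Since $m\tau<1$ and all our fields have length less than $\eta$ on $K_a$, the points $x_j=\phi_{j,p}\circ\dots\circ\phi_{m-1,p}(x)$ lie within $\eta$ of $x$, and hence in $K_a$. It follows that $f^m_p(x)$ is within $\epsilon$ of $f_p(x_0)$. Since $\eta$ and $\epsilon$ are arbitrarily small and $f$ is uniformly continuous on $K_a\times P$, the proof is complete.
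\end{proof}

\section{A parametric Mergelyan theorem for Legendrian curves}\label{sec:mergelyan}

In this section $(X,\xi)$ is any complex contact manifold, $S=K\cup E$ is an admissible set in an open Riemann surface $M$, and $Q\subset P$ are compact metric spaces.

\begin{theorem}\label{th:mergelyan}
Let $f$ be a continuous map from a neighbourhood of $S\times P$ to $X$ which is a Legendrian family near $(K\times P)\cup(S\times Q)$. Assume that no $f_p$ is constant on a component of $K$. Then $f$ can be approximated uniformly on $S\times P$ by Legendrian families near $S\times P$ which equal $f$ near $S\times Q$.
\end{theorem}

As in \cite{AF19,F22}, we solve an ordinary differential equation and correct its monodromy. To allow branch points and parameters, we use the language of control theory. The argument that the end point map is submersive is the standard one for contact distributions \cite{M02}.

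Replace $M$ by an open regular neighbourhood of $S$. By Mergelyan's theorem, $\Oscr(M)$ is dense in the Banach space $\Ascr(K)\oplus L^1(E)$, where $\Ascr(K)=\Cscr(K)\cap\Oscr(\mathring K)$.

Suppose for the moment that $f\colon S\times P\to X$ is continuous, that $f|_{K\times P}$ is as in the theorem, and that $f_p|_E$ is absolutely continuous, tangent to $\xi$, and continuous in $p$ in the $W^{1,1}$ topology. Apply Lemma \ref{lem:fields} with $\Xi=\xi$. Then $f_p$ solves the initial value problem
\begin{equation}\label{eq:control}
 dy=\sum_{i=1}^Nu_i(x)\,V_i(x,p,y)\,\theta,\qquad y(x_0)=f_p(x_0),
\end{equation}
with the control $u=u^p:=(\sigma_i(f_p'))_i$. This control depends continuously on $p$ as an element of $\Uscr=(\Ascr(K)\oplus L^1(E))^N$. Every solution of \eqref{eq:control} is tangent to $\xi$.

\begin{lemma}\label{lem:control}
There are a finite dimensional subspace $H\subset\Oscr(M)^N$ and a continuous map $h(p,b)\in H$, defined for $p\in P$ and small $b\in\Uscr$, holomorphic in $b$ and with $h(p,0)=0$, such that \eqref{eq:control} with the control $u^p+b+h(p,b)$ has a single-valued solution $\Phi(p,b)$ on $S$. This solution is continuous in $(p,b)$, and $\Phi(p,0)=f_p$.
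\end{lemma}

\begin{proof}
Choose a spine $C$ as in Sect.~\ref{sec:basic}, and make $S$ simply connected by $l$ cuts. By Gronwall's inequality, for $u$ close to $u^p$ the solution exists on the cut set and along the loops $C_j$. It depends continuously on $(p,u)$ and holomorphically on $u$. Let $\Escr_p(u)\in X^l$ be the list of its values at the ends of the loops. By uniqueness of solutions, it is single-valued on $S$ if $\Escr_p(u)=\Escr_p(u^p)$.

We claim that $d\Escr_p$ at $u^p$ is surjective on $\Oscr(M)^N$. Suppose that covectors $\psi_1,\dots,\psi_l$ together annihilate the image. Transport $\psi_j$ backwards along $C_j$ by the adjoint of the linearised equation. Then
\[
 \sum_j\int_{C_j}\Bigl\langle\psi_j,\sum_ib_iV_i\Bigr\rangle\,\theta=0
\]
for all $b\in\Oscr(M)^N$, and hence for all continuous $b$ on $C$. Taking $b$ supported in $I_j$, we find that $\psi_j$ annihilates $\xi$ along $I_j$. So, locally on $I_j$, we have $\psi_j=c\,\alpha$ for a contact form $\alpha$ and a function $c$.

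In local coordinates on $X$ and a real parameter on $I_j$, write \eqref{eq:control} as $\dot y=V$. The adjoint equation is $\dot\psi_j(e)=-\psi_j(\partial_eV)$. Since $\alpha(V)=0$ identically in $y$, we have $-\alpha(\partial_eV)=(\partial_e\alpha)(V)$, and the equation becomes
\[
 \dot c\,\alpha(e)+c\,d\alpha(\dot f_p,e)=0\qquad\text{for all vectors }e .
\]
If $\psi_j\ne0$, then $c$ has no zeros, and taking $e\in\xi$ gives $\dot f_p=0$ on $I_j$. Then $f_p$ is constant on a component of $K$, a contradiction. This proves the claim.

By compactness of $P$, all the maps $d\Escr_p$ are surjective on one finite dimensional subspace $H$. The orthogonal complements of their kernels in $H$ depend continuously on $p$. The implicit function theorem gives a unique small $h(p,b)$ in this complement with $\Escr_p(u^p+b+h(p,b))=\Escr_p(u^p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mergelyan}]
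We first make the arcs tangent to $\xi$, by a familiar construction (cf.\ \cite{BL17}). Two nearby points of a Darboux chart \eqref{eq:darboux} are joined as follows. Lift the segment between their $(u,v)$-projections to a path tangent to $\xi$. It misses the second point by some amount $c$ in the $w$-coordinate. Follow it by the lifting of the loop along which $(u_1,v_1)$ is displaced by
\[
 \Bigl(\frac{c}{\pi\sqrt{|c|}}\,(1-\cos2\pi s),\ \sqrt{|c|}\,\sin2\pi s\Bigr),\qquad 0\le s\le1 .
\]
This loop, understood to be constant if $c=0$, changes $w$ by $c$.

Cover the compact set $f(S\times P)$ by finitely many Darboux charts, with a subordinate partition of unity $(\chi_j)$. For nearby points $y,y'$ of this set, divide the geodesic between them into pieces of relative lengths $\chi_j(y)$, and join the ends of the $j$-th piece in the $j$-th chart. The concatenation is a path $\gamma_{y,y'}$ tangent to $\xi$. It depends continuously on $(y,y')$ in $W^{1,1}$ and is constant when $y=y'$.

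Choose $\chi\colon P\to[0,1]$ equal to $0$ near $Q$ and to $1$ outside a compact neighbourhood of $Q$ over which $f$ is Legendrian near $S$. Divide $E$ into short parameter intervals $[s_0,s_1]$. On the initial part $[s_0,s_0+\chi(p)(s_1-s_0)]$ of each, replace $f_p$ by the linearly reparametrised path $\gamma$ with the same end points. This change is uniformly small and is trivial for $p$ near $Q$. It puts us in the situation of Lemma \ref{lem:control}.

By density and a partition of unity on $P$, approximate $u^p$ in $\Uscr$ by a continuous family $\tilde u^p\in\Oscr(M)^N$. For $p$ near $Q$, the controls $u^p$ already form a family near $S$. Hence, for a suitable cut-off function $\tilde\chi$ vanishing near $Q$, and with $b_p=\tilde\chi(p)(\tilde u^p-u^p)$, the controls $u^p+b_p+h(p,b_p)$ form a family near $S\times P$. Equation \eqref{eq:control} is now holomorphic near $S$, so its solutions $\Phi(p,b_p)$ extend to the required Legendrian family.
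\end{proof}

\section{The Oka principle for holomorphic Legendrian curves}\label{sec:oka}

We return to $X=\P(T^*Z)$ and prove our main result.

\begin{theorem}\label{th:oka}
Let $Z$ be an Oka manifold of dimension at least $2$, let $M$ be an open Riemann surface, and let $K\subset M$ be a compact Runge set, possibly empty. Let $P=[0,1]^k$ and let $Q$ be a union of faces of $P$ of codimension one, possibly empty. Assume that $f\colon M\times P\to X$ is continuous, is a Legendrian family near $K\times P$, and satisfies $f_p\in\Lscr(M,X)$ for $p\in Q$. Then, for every $\epsilon>0$, there is a homotopy of continuous maps $f^t\colon M\times P\to X$, with $f^0=f$, such that
\begin{enumerate}[\rm(1)]
\item $f^t=f$ on $M\times Q$ for all $t\in[0,1]$,
\item $f^t$ is within $\epsilon$ of $f$ on $K\times P$ for all $t\in[0,1]$, and
\item $f^1_p\in\Lscr(M,X)$ for all $p\in P$.
\end{enumerate}
Moreover, $f^1_p$ can be made horizontal for all $p$ in a given compact set $P^*\subset P$, provided that $f_p$ is horizontal for $p\in P^*\cap Q$.
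\end{theorem}

\begin{corollary}\label{cor:whe}
If $Z$ is an Oka manifold and $M$ is an open or a compact bordered Riemann surface, then all the maps in \eqref{eq:chain} are weak homotopy equivalences.
\end{corollary}

\begin{proof}
Let $M$ be open. Theorem \ref{th:oka} with $Q=bP$, and with $P^*=\varnothing$ or $P^*=P$, shows that $\Lscr(M,X)$ and $\Lhor(M,X)$ are weakly equivalent to $\Cscr(M,X)$ under inclusion. So is $\Oscr(M,X)$, by (O1) and (O3). For compact bordered $M$, apply this to the surfaces obtained by attaching thin open collars to $M$.
\end{proof}

In particular, the weak homotopy type of $\Lscr(M,X)$ depends only on the homotopy type of $X$ and the first Betti number of $M$. The next corollary concerns \cite[Problem 15]{FL22}.

\begin{corollary}\label{cor:path}
If $Z$ is an Oka manifold and $M$ is an open Riemann surface, then every vertical curve $f\colon M\to X$ is the initial point of a path $f_t$ in $\Lscr(M,X)$ such that $f_t$ is horizontal for all $t>0$.
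\end{corollary}

\begin{proof}
Exhaust $M$ by connected Runge domains $K_j$. Apply Theorem \ref{th:genpos} on $K_j$, and then Theorem \ref{th:oka} with $P=[0,1]$, $Q=\{0\}$, and $P^*=\{1\}$. This joins $f$ to a horizontal curve $f_{1/j}$ by a path in $\Lscr(M,X)$ which stays within $1/j$ of $f$ on $K_j$. Thus $f_{1/(j+1)}$ and $f_{1/j}$ are joined by such a path as well. By Theorem \ref{th:oka} with $Q=\{0,1\}$ and $P^*=P$, they are joined by a path of horizontal curves within $2/j$ of $f$ on $K_j$. Concatenate these paths.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:oka}]
Since $Q$ is a neighbourhood retract in the convex set $P$, there are self-maps of $P$, arbitrarily close to the identity, which fix $Q$ pointwise and map a neighbourhood of $Q$ into $Q$. Precomposing with one of them, we can arrange by a small homotopy relative to $Q$ that
\begin{equation}\label{eq:nearQ}
 f_p\in\Lscr(M,X)\quad\text{for all $p$ near }Q.
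\end{equation}

We may take $K$ to be a nonempty Runge domain. If $K\ne\varnothing$, enlarge it slightly. Otherwise choose a closed coordinate disc $K$ and a homotopy $\kappa_s\colon M\to M$ from the identity, with $\kappa_s(x)=(1-s)x$ near $K$. Replace $f_p$ by $f_p\circ\kappa_{\chi(p)}$, where $\chi=0$ near $Q$ and $\chi=1$ outside the neighbourhood in \eqref{eq:nearQ}.

Let $L$ be a connected Runge domain with $K\subset\mathring L$. It suffices to find a homotopy satisfying (1) and (2) such that $f^1$ is a Legendrian family near $L\times P$ and $f^1_p$ is horizontal on $L$ for $p\notin Q$. Indeed, we can then repeat the construction along an exhaustion of $M$, with rapidly decreasing errors. The concatenated homotopy converges locally uniformly. Horizontality over the compact set $P^*$ holds after the first step, and survives if the later errors are small enough.

Let $d(p)$ be the distance from $p$ to $Q$, with $d=\infty$ if $Q$ is empty. By \eqref{eq:nearQ}, we may assume that $f_p\in\Lscr(M,X)$ when $d(p)\le4\delta$, for some small $\delta>0$. Apply Theorem \ref{th:genpos} on $L$ to these parameters, stopping the deformation at a small time which is positive exactly when $0<d(p)<4\delta$. Then apply it on each component of $K$, stopping at a small time which is positive exactly when $d(p)>3\delta$. Both deformations extend to homotopies on $M\times P$ by cutting off the time in $x$.

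Now $f$ is Legendrian near $L$ for $d\le3\delta$. It is horizontal on $L$ for $0<d\le3\delta$, and on every component of $K$ for $d>0$. The set $P'=\{d\ge\delta\}$ is a box, which we identify with a cube. Put $Q'=\{d=\delta\}$.

Every component of $L\setminus\mathring K$ meets $bK$, because $L$ is connected, and meets $bL$, because $K$ is Runge. Hence $L$ is a regular neighbourhood of an admissible set $S=K\cup E$. By Theorem \ref{th:mergelyan}, approximate $f$ on $S\times P'$ by a horizontal Legendrian family near $S\times P'$ which equals $f$ near $S\times Q'$. Extend it by $f$ near $L\times Q'$. Apply Theorem \ref{th:runge} to the pair formed by a thin regular neighbourhood of $S$ and $L$. Extend the result by $f$ to the parameters with $d\le\delta$.

We obtain a Legendrian family $\tilde f$ near $L^+\times P$, where $L^+$ is $L$ with a thin collar attached. It is horizontal for $p\notin Q$, close to $f$ on $S\times P$, and equal to $f$ on $L^+\times Q$. Short geodesics give a small homotopy from $f$ to $\tilde f$ on $(S\times P)\cup(L^+\times Q)$. This set is a strong deformation retract of $L^+\times P$, so the homotopy extends to a homotopy from $f$ to $\tilde f$ on $L^+\times P$. By the homotopy extension property it extends further to $M\times P$, fixed on $M\times Q$.
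\end{proof}

\section{The h-principle over an arbitrary base}\label{sec:range}

An inclusion $A\hra B$ is {\em $m$-connected} if, for every $k\le m$, every map of pairs $(P,bP)\to(B,A)$ with $P=[0,1]^k$ is homotopic through maps of pairs to a map into $A$. It then induces isomorphisms of homotopy groups in degrees less than $m$ and an epimorphism in degree $m$.

\begin{theorem}\label{th:range}
Let $Z$ be a complex manifold of dimension $n+1\ge2$, let $X=\P(T^*Z)$, and let $M$ be a compact bordered Riemann surface.
\begin{enumerate}[\rm(a)]
\item The inclusion $\Lscr(M,X)\hra\Oscr(M,X)$ is $(2n-2)$-connected.
\item If $M=\{1/2\le|x|\le2\}$ and $Z=A\times\C^n$, where $A=\{e^{-\epsilon}/2<|z|<2e^\epsilon\}$ and $\epsilon>0$ is small enough, then it is not $(2n-1)$-connected.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $k\le2n-2$ and let $f$ be a family near $M\times P$ which is Legendrian over $Q=bP$. Write $g=\pi\circ f$. A Legendrian deformation over $Q$ can be absorbed in a collar of $Q$. So, by Theorem \ref{th:genpos}, we may assume that $f_p$ is nonconstant for $p\in Q$.

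We first make $g_p$ an immersion for $p\in Q$. Apply Lemma \ref{lem:control} with $S=K=M$ and parameter space $Q$, taking $b$ holomorphic on a fixed open collar neighbourhood of $M$. Write $\Phi(p,b)=(g_{p,b},[\zeta_{p,b}])$. By \eqref{eq:control},
\[
 g_{p,b}'=\sum_i\bigl(u^p+b+h(p,b)\bigr)_i\,d\pi(V_i).
\]
This is a section of the bundle $\ker\zeta_{p,b}$ of rank $n$, which is spanned by the $d\pi(V_i)$.

Suppose that $g_p'(x)=0$. The derivative of the section at $b=0$ in the direction $b$ is $\sum b_i(x)\,d\pi(V_i)$, plus terms coming from the variations of $h$ and of $\Phi(p,b)(x)$. These terms are bounded by a constant times the $L^1$ norm of $b$ on the spine, extended by an arc to $x$. By Mergelyan's theorem, this norm can be made arbitrarily small while $b(x)$ is close to any given vector. So the derivative is surjective.

By compactness there is a finite dimensional space of $b$'s such that, for all $p$ and all small $b$ in it, the section is transverse to zero at all its zeros over $M$. For each $p$, the set of small $b$ for which $g_{p,b}$ has a branch point in $M$ therefore lies in the image of a manifold whose real dimension is smaller by $2n-2>\dim Q$. Lemma \ref{lem:avoid} gives a continuous choice $b(p)$ avoiding these sets, and $\Phi(p,tb(p))$ is the required deformation.

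Next we make $g_p$ an immersion for all $p\in P$. Take a spray $\Gamma$ over $f$, and consider $\Gamma(x,p,b(x))$ for $b$ in a finite dimensional space of holomorphic maps realising all $1$-jets at each point of $M$. The projection has a branch point only for $b$ in a set of real codimension at least $2(n+1)-2>k$. Apply Lemma \ref{lem:avoid}, and cut off the perturbation near $Q$, where immersivity is stable.

Now all $g_p$ are immersions on an open neighbourhood $U$ of $M$. The Legendrian liftings of $g_p$ correspond to the liftings of $g_p'$ in the $\CP^{n-1}$-bundle
\[
 \{(v,[\zeta]):v\ne0,\ \zeta(v)=0\}\longrightarrow TZ\setminus\{\text{zero section}\}.
\]
Its pullback by $g'$ is a subbundle of the $\CP^n$-bundle $g^*X$ over $U\times P$. The section $f$ of $g^*X$ lies in this subbundle over $U\times Q$. The pair $(\CP^n,\CP^{n-1})$ is $(2n-1)$-connected, and $(U\times P,U\times Q)$ is homotopy equivalent to a CW pair of dimension at most $k+1\le2n-1$. Hence $f$ can be deformed into the subbundle, relative to $U\times Q$, through continuous sections. By (O2) we can make the final section holomorphic, relative to $Q$. By (O2) again, with parameter space $P\times[0,1]$ relative to its boundary, we can make the whole homotopy holomorphic.

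\smallskip
(b) Let $g_0\colon M\to A$ be holomorphic and homotopic to the inclusion. Then $g_0=xe^\phi$, where $\operatorname{Re}\phi<\epsilon$ on $|x|=2$ and $\operatorname{Re}\phi>-\epsilon$ on $|x|=1/2$. The mean value of $\operatorname{Re}\phi$ is the same on both circles, so it lies in $(-\epsilon,\epsilon)$. It follows that the mean of $|\operatorname{Re}\phi|$ on each circle is at most $3\epsilon$. By the Poisson representation, $|\phi'|\le C\epsilon$ on the unit circle $S^1$, with an absolute constant $C$. For small $\epsilon$, therefore, $g_0'=e^\phi(1+x\phi')$ has no zeros on $S^1$.

In view of \eqref{eq:legendrian}, this has the following consequence. If the first component of a Legendrian curve in $X=Z\times\CP^n$ is homotopic to the inclusion $M\hra A$, then its fibre component omits the point $o=[1:0:\dots:0]$ on $S^1$.

For $p=(s,w)$ in the closed unit ball $B\subset\R\times\C^{n-1}$, which has dimension $2n-1$, put
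\[
 f_p(x)=\bigl((x,0,\dots,0),\ [\,1-|p|^2:x-3^s:w_1:\dots:w_{n-1}\,]\bigr).
\]
This is a family near $M\times B$, and it is Legendrian over $bB$. Its fibre component, restricted to the $2n$-manifold $S^1\times B$, takes the value $o$ only at $(x,p)=(1,0)$, where it is a local diffeomorphism. So it has degree $\pm1$ over $o$. A homotopy which is Legendrian over $bB$ omits $o$ on $S^1\times bB$, and hence preserves this degree. A family which is Legendrian over all of $B$ has degree $0$. Thus $f$ cannot be deformed into $\Lscr(M,X)$ through maps of pairs.
\end{proof}

\end{document}
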